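# Null controllability of stochastic semilinear heat equations beyond Lipschitz growth: a sharp criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández-Santamaría, Le Balc'h and Peralta proved global null controllability for stochastic heat equations with globally Lipschitz nonlinearities, using a localized drift control and a diffusion control. We remove the global Lipschitz assumption, with the same controls. When the drift is an arbitrary locally Lipschitz function of the state plus a random term of linear growth, we give a necessary and sufficient condition for global null controllability. Every odd nonlinearity is controllable in arbitrarily small time, and $|s|\log^r(2+|s|)$ is controllable exactly when $r\le2$. For general random nonlinearities, which may depend on the gradient, we prove controllability up to the deterministic $\log^{3/2}$ threshold.

## 1. Introduction

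### 1.1. Setting

Let $D\subset\mathbb R^N$ be a bounded connected open set with smooth boundary. Let $D_0\subset D$ be nonempty and open, with indicator function $\chi$, and let $T>0$. Let $W$ be a real Brownian motion with augmented natural filtration $(\mathcal F_t)$. We consider

$$
\begin{cases}
dy=\big(\Delta y+f(\omega,t,x,y,\nabla y)+\chi h\big)dt+\big(g(\omega,t,x,y)+H\big)dW,\\
y|_{\partial D}=0,\qquad y(0)=y_0 .
\end{cases}\tag{1}
$$

Since $\mathcal F_0$ is trivial, $y_0$ is deterministic. Our standing assumption is:

**(L)** The functions $f(\omega,t,x,s,q)$ and $g(\omega,t,x,s)$ are jointly measurable and progressive in $(\omega,t)$. They vanish at $(s,q)=0$. They are Lipschitz in $(s,q)$ on bounded sets, uniformly in $(\omega,t,x)$.

We usually omit the variables $(\omega,t,x)$ and write $Jy=(y,\nabla y)$. Let $L^2_{\mathcal F}$ be the space of square-integrable progressive $L^2(D)$-valued processes. A *solution* of (1) is an adapted weak solution

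$$y\in L^2\big(\Omega;C([0,T];L^2(D))\cap L^2(0,T;H^1_0(D))\big)\quad\text{with}\quad f(Jy),\,g(y)\in L^2_{\mathcal F}.$$

We call $y_0$ *null controllable* if there are $h,H\in L^2_{\mathcal F}$ and a solution with $y(T)=0$ almost surely.

### 1.2. Known results

Tang and Zhang [TZ] proved null controllability in the linear case. Hernández-Santamaría, Le Balc'h and Peralta [HLP, Theorem 1.1] proved it for globally Lipschitz $f,g$ independent of the gradient. Zhang, Xu and Liu [ZXL] allowed globally Lipschitz dependence on the gradient and random principal coefficients.

To my knowledge these are the best global results for (1). Both papers leave superlinear nonlinearities open; see [HLP, Remark 1.2] and [ZXL, Remark 1.13]. Without a global Lipschitz condition, [HLP2] controls small data with high probability.

The control $H$ cannot be dropped in general, even for linear equations, by a counterexample of Huang and Liu [HL]. It can be dropped for special classes of noise [LW1, HP].

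For the deterministic equation, global null controllability holds when $f(s)=o(|s|\log^{3/2}|s|)$ [FZ, Ba]. Gradient terms are treated in [DFGZ]. Controllability fails for some $f\sim|s|\log^r|s|$ when $r>2$ [FZ], and it fails in small time for $f(s)=-s^3$ [AT]. For $r<2$ and Neumann conditions, Le Balc'h [LB] steers the solution to a state of one sign in small time. Under additional sign and integrability conditions he reaches zero in large time.

### 1.3. New results

Call $\Phi:\mathbb R\to\mathbb R$ a *Keller–Osserman (KO) function* if it is convex, $\Phi(-s)>0$ for large $s$, and

$$\int^{\infty}\frac{ds}{\sqrt{s\,\Phi(-s)}}<\infty .$$

A *KO minorant* of $F$ is a KO function $\Phi$ with $\Phi\le F$ on all of $\mathbb R$.

**Theorem 1 (sharp criterion).** *Assume (L) and $D\setminus\overline{D_0}\ne\emptyset$. Suppose that $f$ does not depend on the gradient and that*

$$|f(\omega,t,x,s)-f_0(s)|\le L(1+|s|)$$

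*for a continuous function $f_0$ and a constant $L$. Then every $y_0\in L^\infty(D)$ is null controllable if and only if neither $f_0(s)$ nor $-f_0(-s)$ has a KO minorant.*

The criterion does not depend on $T$, $D_0$ or $g$, and no growth condition is imposed on $f_0$ or $g$. The following examples are verified in Section 7.

| $f_0(s)$ | Globally null controllable? |
|---|---|
| any odd function, such as $s-s^3$, $\pm\lvert s\rvert^{r-1}s$, $\pm\sinh s$ | yes |
| any function with $sf_0(s)\ge0$, such as $e^s-1$ | yes |
| any function that is $O(\lvert s\rvert\log^2\lvert s\rvert)$ at infinity | yes |
| $\lvert s\rvert\log^r(2+\lvert s\rvert)$ | if and only if $r\le2$ |
| a polynomial of degree $d\ge2$ | if and only if $d$ is odd |

The next theorem requires no structure in $(\omega,t,x)$.

**Theorem 2 (general random nonlinearities).** *Assume (L). Suppose that*

$$|f(\omega,t,x,s,q)|\le \ell(R)^{3/2}|s|+\ell(R)^{1/2}|q|\qquad\text{whenever }|(s,q)|\le R,$$

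*where $\ell(R)=o(\log R)$ as $R\to\infty$. Then $y_0$ is null controllable in each of the following cases:*

- **(D1)** *$y_0\in L^\infty(D)$ and $f$ does not depend on the gradient;*
- **(D2)** *$y_0\in W^{1,\infty}(D)\cap H_0^1(D)$;*
- **(D3)** *$y_0\in L^2(D)$ and $f,g$ are globally Lipschitz.*

Case (D3) recovers [HLP, Theorem 1.1]. Cases (D1) and (D2) answer the superlinear question for the forward equation (1). They place no restriction on the growth of the local Lipschitz constants.

Theorem 1 will follow from Theorem 2 and the next result. For $f$ independent of the gradient, set

$$\underline f(s)=\inf_{\omega,t,x}f(\omega,t,x,s),\qquad \overline f(s)=\sup_{\omega,t,x}f(\omega,t,x,s).$$

Both functions are locally Lipschitz and vanish at $0$.

**Theorem 3.** *Assume (L), with $f$ independent of the gradient.*

*(a) If $\underline f$ has no affine majorant and $\overline f$ has no KO minorant, then every $y_0\in L^\infty(D)$ is null controllable.*

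*(b) If $\underline f$ has a KO minorant and $D\setminus\overline{D_0}\neq\emptyset$, then some $y_0\in C_c^\infty(D)$ is not null controllable.*

For instance, (a) covers $c(\omega,t,x)|s|^{r-1}s$ for every $r>1$, if $c$ is bounded, has a fixed sign, and stays away from zero.

In case (D1) the solutions we construct have almost surely bounded paths in $L^\infty$, and in case (D2) in $W^{1,\infty}$. For given controls, solutions with this property are unique: apply Itô's formula to the squared $L^2$ norm of a difference, stop when either solution becomes large, and use Gronwall's lemma.

### 1.4. Method

The main idea is that the diffusion control can produce a drift throughout $D$. It is classical that, for any smooth profile $w$, the process $v=w(k(x_1+\sqrt2W(t)))$ solves

$$dv=\Delta v\,dt+\sqrt2\,\partial_1v\,dW.$$

Thus $H$ can sustain a fast oscillation against dissipation. For a periodic profile of mean zero, the slow part of the solution sees $f$ averaged over the oscillation. The averages we can produce fill the region between the convex and concave envelopes of $f$.

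Passing oscillations through a nonlinearity is in the spirit of relaxed controls and of Agrachev and Sarychev [AS]. We also use the linearization and Kakutani argument of [FZ, DFGZ], and the lifting of samplewise linear controls by conditional expectation due to Lü and Wang [LW2]. The idea of first reaching a state of one sign comes from [LB]. The negative result combines convexity, as in [FZ], with the barriers of Keller [Ke] and Osserman [Os].

## 2. Preliminaries and a reduction

### 2.1. Heat estimates

Fix $p=2N+3$. Let $S(t)$ be the Dirichlet heat semigroup on $L^p(D)$, and let $X$ be the domain of $(-\Delta)^{3/4}$ in $L^p(D)$. Then $X$ embeds compactly in $L^p$ and continuously in $C^1(\overline D)\cap H_0^1$. Normalize its norm so that $\|Ju\|_\infty\le\|u\|_X$.

We use standard semigroup facts and the singular Gronwall lemma; see [He]. The semigroup contracts $L^\infty$, and for $0<t\le1$,

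$$\|S(t)\|_{X\to X}\le C,\qquad \|S(t)\|_{L^p\to X}\le Ct^{-3/4},\qquad \|\Delta S(t)\|_{L^p\to L^\infty}\le Ct^{-5/4}.\tag{2}$$

On an interval $I=[a,b]$ of length at most one, put $\mathcal SF(t)=\int_a^tS(t-r)F(r)\,dr$. Since $p>4$,

$$\mathcal S:L^p(I\times D)\to C(I;X)\quad\text{is bounded and compact.}\tag{3}$$

For functions of $(t,x)$, the norms $\|\cdot\|_p$ and $\|\cdot\|_\infty$ are taken over $I\times D$. All parabolic equations on $D$ carry homogeneous Dirichlet conditions. Pathwise solutions of equations with adapted data and Lipschitz nonlinearities are adapted, since they are limits of Picard iterations.

### 2.2. From approximate to exact control

By setting $H=Z-g(y)$, it suffices to control

$$dy=(\Delta y+f(Jy)+\chi h)\,dt+Z\,dW,\tag{4}$$

provided that $g(y)\in L^2_{\mathcal F}$.

A *regular trajectory* on $I$ is a progressive triple $(y,h,Z)$ solving (4) such that $Z\in L^2_{\mathcal F}$, the paths of $y$ are continuous in $X$, and $\|y\|_{C(I;X)}+\|h\|_\infty$ is bounded by a deterministic constant. Regular trajectories can be concatenated. They can also be glued along finite $\mathcal F_a$-measurable partitions of $\Omega$. The *free evolution* is the solution with $h=Z=0$.

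Consider the following property.

**(P)** For all $a\in[0,T)$, $\tau\in(0,T-a]$ and $M>0$, there are $b\in(a,a+\tau]$ and $K\ge1$ such that the following holds. For every $\mathcal F_a$-measurable $\xi$ with $\|\xi\|_X\le M$ and every $\varepsilon>0$, there is a regular trajectory on $[a,b]$ with $y(a)=\xi$ and

$$\|y\|_{C([a,b];X)}+\|h\|_\infty\le K\|\xi\|_X\ \text{ a.s.},\qquad \mathbb E\|y(b)\|_X^2\le\varepsilon .\tag{5}$$

The point is that $b$ and $K$ do not depend on $\xi$ or $\varepsilon$.

**Lemma 4.** *If (P) holds, then $y_0$ is null controllable in each of the cases (D1)–(D3).*

*Proof.* First follow the free evolution up to a small deterministic time $t_0\in(0,T/2]$. In cases (D1) and (D2), it exists with deterministic bounds by contraction in $L^\infty$ and $W^{1,\infty}$ respectively. By (2), $\|y(t_0)\|_X\le M_0$ for a deterministic $M_0$. In case (D3), the free evolution solves a linear equation $y_t-\Delta y=c\cdot Jy$ with uniformly bounded $c$, and parabolic smoothing gives the same bound. In all cases, $f(Jy)$ and $g(y)$ are square integrable on $[0,t_0]$.

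Define deterministic sequences recursively. Apply (P) with $a=t_n$, $\tau=2^{-n-2}T$ and $M=M_n$. Call the resulting constants $t_{n+1}$ and $K_n$, and put $M_{n+1}=K_nM_n$. Then $t_n\uparrow t_*\le T$.

Given any numbers $\varepsilon_n>0$, we can continue the trajectory over the intervals $I_n=[t_n,t_{n+1}]$ so that (5) holds on $I_n$ with $K_n$ and $\varepsilon_n$. Itô's formula gives

$$\mathbb E\int_{I_n}\|Z\|_{L^2}^2\,dt\le \mathbb E\|y(t_{n+1})\|_{L^2}^2+2\,\mathbb E\int_{I_n}\Big(\|\nabla y\|_{L^2}^2-(f(Jy)+\chi h,y)_{L^2}\Big)dt.$$

Combining this with (5), and with (L) on the ball of radius $M_{n+1}$, we obtain

$$\mathbb E\|y\|^2_{C(I_n;X)}+\mathbb E\iint_{I_n\times D}\big(h^2+Z^2+f(Jy)^2+g(y)^2\big)\le C_n\,\mathbb E\|y(t_n)\|_X^2.\tag{6}$$

The constants $C_n$ do not depend on the sequence $(\varepsilon_j)$. We may therefore choose $\varepsilon_n=2^{-n}/C_{n+1}$, which makes the left sides of (6) summable.

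In particular, $y(t)\to0$ in $X$ almost surely as $t\uparrow t_*$. Extend $(y,h,Z)$ by zero to $[t_*,T]$. Summability lets us pass to the limit $t\uparrow t_*$ in the weak form of (4), and it gives all the required integrability. Finally set $H=Z-g(y)$. ∎

## 3. Proof of Theorem 2

In this section $\lambda\ge1$ and $I=[a,b]\subset[0,T]$ has length $1/\lambda$. The constant $C$ in $e^{C\lambda}$ depends only on $D$ and $D_0$. For $z=(s,q)$, put

$$|z|_\lambda=(\lambda^3s^2+\lambda|q|^2)^{1/2}.$$

A coefficient $c=(c_0,c')$ with values in $\mathbb R\times\mathbb R^N$ is *admissible* if $|c\cdot z|\le|z|_\lambda$ for all $z$. This condition is convex, and it implies $|c_0|\le\lambda^{3/2}$ and $|c'|\le\lambda^{1/2}$.

### 3.1. Two deterministic facts

If $u\in C(I;X)$ and $|u_t-\Delta u|\le|Ju|_\lambda+\kappa$ for a constant $\kappa\ge0$, then

$$\|u\|_{C(I;X)}\le e^{C\lambda}\big(\|u(a)\|_X+\kappa\big).\tag{7}$$

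Indeed, the maximum principle gives $\|u\|_\infty\le e^{\sqrt\lambda}(\|u(a)\|_\infty+\kappa)$. By (2),

$$\|u(t)\|_X\le C\big(\|u(a)\|_X+\lambda^{3/2}\|u\|_\infty+\kappa\big)+C\lambda^{1/2}\int_a^t(t-r)^{-3/4}\|u(r)\|_X\,dr.$$

The singular Gronwall lemma contributes a factor $C\exp(C\lambda^2|I|)=Ce^{C\lambda}$, which proves (7).

We also use the linear theorem [DFGZ, Theorem 3.1]. On an interval $[a,b]$ of length $\tau$, for bounded $c$ and $\xi\in L^2(D)$, the problem

$$u_t-\Delta u=c\cdot Ju+\chi h,\qquad u(a)=\xi,\qquad u(b)=0\tag{8}$$

has a solution with

$$\|h\|_\infty\le \exp\Big[C\Big(1+\tfrac1\tau+\tau+(\tau+\tau^{1/2})\|c_0\|_\infty+\|c_0\|_\infty^{2/3}+(1+\tau)\|c'\|_\infty^2\Big)\Big]\|\xi\|_{L^2}.$$

For admissible $c$, $\tau=1/\lambda$ and $\xi\in X$, this gives

$$\|h\|_\infty\le e^{C_0\lambda}\|\xi\|_X,\qquad C_0=C_0(D,D_0).\tag{9}$$

### 3.2. Approximate trajectories

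We recover compactness in $\omega$ by working with finite σ-algebras.

**Lemma 5.** *Assume $|f(z)|\le|z|_\lambda$ for all $z$. For each deterministic $\xi\in X$ and each $\varepsilon>0$, there are progressive processes $y,h,F,Z$, with $y$ continuous in $X$ and $Z\in L^2_{\mathcal F}$, such that*

$$dy=(\Delta y+F+\chi h)dt+Z\,dW,\qquad y(a)=\xi,\qquad y(b)=0,$$

$$\|y\|_{C(I;X)}+\|h\|_\infty\le e^{C\lambda}\|\xi\|_X,\qquad |F|\le|Jy|_\lambda,\qquad \mathbb E\|F-f(Jy)\|_p^p\le\varepsilon .$$

*Proof.* Let $\mathcal K\subset C(I;X)$ be the closed convex hull of all solutions of (8) with $c$ admissible and $h$ satisfying (9). By (7) and (3), $\mathcal K$ is compact and lies in the ball of radius $R_1=e^{C\lambda}\|\xi\|_X$. Let $\varpi$ be a common modulus of continuity of its elements.

**Step 1: linearization and discretization.** For $\eta>0$ and $z=(s,q)$, set

$$c(\omega,t,x,z)=f(\omega,t,x,z)\,\frac{(\lambda^3s,\lambda q)}{|z|_\lambda^2+\eta^2}.$$

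By the Cauchy–Schwarz inequality, $c$ is admissible. It is uniformly Lipschitz on $\{|z|\le R_1\}$, and $|c(z)\cdot z-f(z)|\le\eta$.

Let $r_j=jT/n$. Let $[\,\cdot\,]_n$ be a finite-valued Borel function with $|[r]_n-r|\le n^{-2}$ for $|r|\le1$. Define the finite σ-algebras

$$\mathcal G_t=\sigma\big([W(r_j)-W(r_{j-1})]_n:\ j\ge1,\ r_j\le t\big)\subset\mathcal F_t .$$

Write $\mathbb E_t=\mathbb E[\,\cdot\,|\mathcal F_t]$, and let $t^-$ be the last grid point not exceeding $t$. By independence of the increments,

$$\mathbb E[U|\mathcal G_t]=\mathbb E_{t^-}U\qquad\text{for every $\mathcal G_T$-measurable }U.\tag{10}$$

For $r\le t$, the variable $W(r)$ is an almost sure limit of $\mathcal G_t$-measurable variables as $n\to\infty$. Bounded continuous cylinder functions are dense in $L^2(\mathcal F_t)$. Hence $\mathbb E[U|\mathcal G_t]\to U$ in $L^2$ for every $U\in L^2(\mathcal F_t)$.

Define $c_n(t,x,z)=\mathbb E[c(t,x,z)|\mathcal G_t]$ by averaging over atoms. It is admissible and has the same Lipschitz bound as $c$. Dominated convergence, applied on a finite net of the ball $\{|z|\le R_1\}$, gives

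$$\mathbb E\iint_{I\times D}\sup_{|z|\le R_1}|c_n-c|^2\longrightarrow0 .\tag{11}$$

**Step 2: a fixed point.** Let $A_1,\dots,A_m$ be the non-null atoms of $\mathcal G_T$. For $\mathbf u=(u_i)\in\mathcal K^m$, put

$$u=\sum_i1_{A_i}u_i,\qquad \bar u(t)=\mathbb E[u(t)|\mathcal G_t],\qquad \hat c(t,x)=c_n(t,x,J\bar u(t,x)).$$

The variable $\hat c(t,x)$ is $\mathcal G_t$-measurable. In particular, on $A_i$ the function $\hat c$ equals a deterministic admissible coefficient $\hat c_i$.

Let $\Gamma(\mathbf u)\subset\mathcal K^m$ consist of the tuples whose $i$-th entry solves (8) with coefficient $\hat c_i$ and some control satisfying (9). This set is nonempty and convex. The graph of $\Gamma$ is closed, because $\hat c_i$ depends continuously on $\mathbf u$ in $L^\infty$ and the controls lie in a weak-* compact ball.

The Kakutani–Fan–Glicksberg theorem gives a fixed point $\mathbf u\in\Gamma(\mathbf u)$. Let $h_i$ be corresponding controls.

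**Step 3: an adapted trajectory.** Put $\pi_i(t)=\mathbb P(A_i|\mathcal F_t)$. By martingale representation, $d\pi_i=\gamma_i\,dW$ with $\gamma_i$ square integrable. Define

$$y=\sum_i\pi_iu_i,\qquad h=\sum_i\pi_ih_i,\qquad Z=\sum_i\gamma_iu_i,\qquad F=\hat c\cdot Jy .$$

Then $y(t)=\mathbb E_tu(t)$. Since $\hat c$ is adapted,

$$\sum_i\pi_i\,\hat c_i\cdot Ju_i=\mathbb E_t[\hat c\cdot Ju]=F.$$

The product rule now gives the equation for $y$. The endpoint conditions and the bounds on $y$ and $h$ follow from $\pi_i\ge0$ and $\sum_i\pi_i=1$. Admissibility gives $|F|\le|Jy|_\lambda$.

**Step 4: the residual.** For $U\in L^2(\Omega;H^1)$, the function $\mu(t)=\mathbb E\|\mathbb E_tU\|_{H^1}^2$ is nondecreasing. Therefore

$$\int_0^T\mathbb E\|(\mathbb E_t-\mathbb E_{t^-})U\|_{H^1}^2\,dt=\int_0^T\big(\mu(t)-\mu(t^-)\big)dt\le\frac Tn\,\mathbb E\|U\|^2_{H^1}.$$

By (10), $y(t)-\bar u(t)=(\mathbb E_t-\mathbb E_{t^-})u(t)$. Divide $I$ into $l$ equal intervals, and on each replace $u(t)$ by its value at the left endpoint. Since $\mathbb E_t-\mathbb E_{t^-}$ is an orthogonal projection,

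$$\mathbb E\int_I\|y-\bar u\|_{H^1}^2\,dt\le C\varpi(1/l)^2+CR_1^2\,\frac{lT}{n}.$$

As $l$ is arbitrary, the left side tends to zero as $n\to\infty$. Moreover,

$$|F-f(Jy)|\le R_1\sup_{|z|\le R_1}|c_n-c|+C'|J\bar u-Jy|+\eta,$$

with $C'$ independent of $n$. Choose $\eta$ small and then $n$ large. By (11), the residual is then arbitrarily small in $L^2(\Omega\times I\times D)$. It is bounded by $2\lambda^{3/2}R_1$, so it is also arbitrarily small in $L^p$. ∎

### 3.3. Exact trajectories

**Proposition 6.** *There is $C_*=C_*(D,D_0)$ with the following property. Suppose $|f(z)|\le|z|_\lambda$ for $|z|\le R$. Let $\xi$ be $\mathcal F_a$-measurable with $e^{C_*\lambda}\|\xi\|_X\le R$. Then for every $\varepsilon>0$ there is a regular trajectory on $I$, starting from $\xi$, that satisfies (5) with $K=e^{C_*\lambda}$.*

*Proof.* Compose $f$ with the radial projection onto $\{|z|\le R\}$. The resulting function, still denoted $f$, is globally Lipschitz and satisfies $|f(z)|\le|z|_\lambda$ everywhere.

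Choose a simple $\mathcal F_a$-measurable $\xi'$ with $\|\xi'\|_X\le2\|\xi\|_X$ and with $\mathbb E\|\xi-\xi'\|_X^2$ small. Apply Lemma 5 to each of its finitely many values and glue the results. This gives $(y',h,F,Z)$ joining $\xi'$ to $0$, with $\mathbb E\|F-f(Jy')\|_p^p$ as small as we wish.

Solve pathwise

$$e_t-\Delta e=f(Jy'+Je)-F,\qquad e(a)=\xi-\xi'.$$

Then $y=y'+e$ solves (4), with $y(a)=\xi$ and $y(b)=e(b)$. We estimate the right side of the equation for $e$ in two ways.

First, its absolute value is at most $|Je|_\lambda+2\lambda^{3/2}\|y'\|_{C(I;X)}$. Hence (7) gives the almost sure bound in (5) for a suitable $C_*$. In particular $|Jy|\le R$, so the truncation has no effect.

Second, its absolute value is at most $L_R|Je|+|f(Jy')-F|$, where $L_R$ is the Lipschitz constant. By (2), (3) and the singular Gronwall lemma,

$$\|e\|_{C(I;X)}\le C(L_R)\big(\|\xi-\xi'\|_X+\|f(Jy')-F\|_p\big).$$

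The right side can be made arbitrarily small in $L^2(\Omega)$. ∎

**Proof of Theorem 2.** Given $a,\tau,M$, put $\lambda=\max\{1,1/\tau,2\ell(R)\}$. For $|z|\le R$,

$$|f(z)|\le2^{-1/2}\big(\lambda^{3/2}|s|+\lambda^{1/2}|q|\big)\le|z|_\lambda .$$

Since $\ell(R)=o(\log R)$, we have $e^{C_*\lambda}M\le R$ for large $R$. Proposition 6 gives (P) with $b=a+1/\lambda$, and Lemma 4 concludes the proof. ∎

## 4. Producing a drift with the diffusion control

From now on $f$ does not depend on the gradient. Let $\mathbb T=\mathbb R/\mathbb Z$, let $I=[a,b]\subset[0,T]$ have length at most one, and put

$$\Theta_k(t,x)=k\big(x_1+\sqrt2\,W(t)\big),\qquad k\ge1.$$

For a function $G(t,x,\theta)$ on $I\times\overline D\times\mathbb T$, write $G^{[k]}(t,x)=G(t,x,\Theta_k(t,x))$.

**Lemma 7.** *Let $G$ have mean zero in $\theta$. The following statements hold uniformly over all continuous paths $W$.*

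*(a) If $G$ is smooth and compactly supported in $D$ with respect to $x$, then*

$$\|\mathcal SG^{[k]}\|_\infty\le Ck^{-8/5}\max_{|\nu|\le3}\|\partial_x^\nu G\|_\infty .$$

*(b) If $G$ is continuous, then $\|\mathcal SG^{[k]}\|_\infty\to0$ as $k\to\infty$.*

*Proof.* (a) Normalize the maximum to be one. Let $G_j$ be the $j$-th mean-zero primitive of $G$ in $\theta$, and set $U=k^{-2}G_2-2k^{-3}\partial_1G_3$. We have

$$\Delta(U^{[k]})=\big(k^2U_{\theta\theta}+2k\,\partial_1U_\theta+\Delta_xU\big)^{[k]}.\tag{12}$$

The terms of order $k^{-1}$ cancel, so $\Delta(U^{[k]})=G^{[k]}+O(k^{-2})$. Also $U^{[k]}=O(k^{-2})$. Since $U^{[k]}$ has compact support in $D$, (2) yields

$$\|S(r)G^{[k]}(t)\|_\infty\le C\min\{1,k^{-2}r^{-5/4}\}+Ck^{-2}.$$

Integrating over $0<r\le1$ proves (a).

(b) Approximate $G$ in $L^p(I\times D;C(\mathbb T))$ by mean-zero functions as in (a), and use (3) for the remainder. ∎

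A *profile* is a function $w\in C_c^\infty(\mathbb R\times\mathbb T)$ with $\int_{\mathbb T}w(s,\theta)\,d\theta=0$ for all $s$. For continuous $F:\mathbb R\to\mathbb R$, put

$$F^w(s)=\int_{\mathbb T}F\big(s+w(s,\theta)\big)\,d\theta .$$

The next proposition says that, for the purpose of comparison, the diffusion control can replace the nonlinearity by this average.

**Proposition 8.** *Let $w$ be a profile and $h$ a constant. Let $\alpha,\beta\in C^2(I\times\overline D)$ be deterministic, with $\alpha\le0\le\beta$ on $I\times\partial D$ and*

$$\alpha_t-\Delta\alpha\le\underline f^{\,w}(\alpha)+\chi h,\qquad \beta_t-\Delta\beta\ge\overline f^{\,w}(\beta)+\chi h .$$

*For all $M>0$ and $\varepsilon\in(0,1]$, there is a constant $K$ with the following property. If $\xi$ is $\mathcal F_a$-measurable, $\|\xi\|_X\le M$ and $\alpha(a)\le\xi\le\beta(a)$, then there is a regular trajectory $(y,h,Z)$ starting from $\xi$ such that, almost surely,*

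$$\|y\|_{C(I;X)}\le K,\qquad \alpha(b)-\varepsilon\le y(b)\le\beta(b)+\varepsilon .$$

*Proof.* Put $R=\|\alpha\|_\infty+\|\beta\|_\infty+\|w\|_\infty+1$, and compose $f$ with the projection onto $[-R,R]$. This preserves the hypotheses and makes $f$ bounded and globally Lipschitz. We shall construct a trajectory with $|y|\le R$. Until $k$ is fixed in Step 3, all constants are independent of $k$, $\omega$ and $\xi$.

**Step 1: the slow part.** Let $u$ be the pathwise solution of

$$u_t-\Delta u=f\big(u+w(u,\Theta_k)\big)+\chi h,\qquad u(a)=\xi .\tag{13}$$

The right side is uniformly bounded. By (3) and the compact embedding $X\subset L^p$, the paths of $u$ are uniformly bounded and lie in a fixed compact subset of $L^p(I\times D)$.

The function

$$B(t,x,\theta)=\overline f\big(\beta+w(\beta,\theta)\big)-\overline f^{\,w}(\beta)$$

is deterministic, continuous and of mean zero in $\theta$. By Lemma 7(b), $\|\mathcal SB^{[k]}\|_\infty\le\delta_k$ for a deterministic sequence $\delta_k\to0$.

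The difference $d=u-\beta-\mathcal SB^{[k]}$ is nonpositive on the parabolic boundary. Since $f\le\overline f$,

$$d_t-\Delta d\le f\big(u+w(u,\Theta_k)\big)-\overline f\big(\beta+w(\beta,\Theta_k)\big)\le C|u-\beta|\le C(|d|+\delta_k).$$

The weak maximum principle gives $d\le C\delta_k$. The same argument applies to $\alpha$ and $\underline f$. Thus, for all large $k$,

$$\alpha-\varepsilon/2\le u\le\beta+\varepsilon/2\quad\text{on }I\times D.\tag{14}$$

**Step 2: the oscillating part.** Fix $\eta>0$. Extend $u$ by zero outside $I\times D$, and let $\tilde u=\rho*u$, where $\rho$ is a space-time mollifier supported in $\{t>0\}$. Then $\tilde u$ is smooth and adapted.

By the compactness in Step 1, one deterministic choice of $\rho$ gives $\|\tilde u-u\|_p\le\eta$ for all $k,\omega,\xi$. Each derivative of $\tilde u$ then has a bound independent of $k,\omega,\xi$.

Choose $\zeta\in C_c^\infty((a,b)\times D)$ with $0\le\zeta\le1$ and $\|1-\zeta\|_p\le\eta$. Set

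$$G(t,x,\theta)=\zeta(t,x)\,w(\tilde u(t,x),\theta),\qquad v=G^{[k]},\qquad Z=\sqrt2\,k\,(G_\theta)^{[k]}.$$

Then $v(a)=v(b)=0$ and

$$\|v-w(u,\Theta_k)\|_p\le C\eta .\tag{15}$$

The process $\tilde u(\cdot,x)$ has finite variation, and $\Theta_k$ has quadratic variation $2k^2t$. Itô's formula therefore gives

$$dv=(G_t+k^2G_{\theta\theta})^{[k]}dt+Z\,dW.$$

The term $k^2G_{\theta\theta}$ also occurs in $\Delta v$, by the identity (12) applied to $G$. Hence

$$dv=(\Delta v+r_k)\,dt+Z\,dW,\qquad r_k=\big(G_t-\Delta_xG-2k\,\partial_1G_\theta\big)^{[k]}.\tag{16}$$

Each term in the last bracket has mean zero in $\theta$. Applying Lemma 7(a) path by path, we obtain

$$\|\mathcal Sr_k\|_\infty\le C_\eta k^{-3/5}.\tag{17}$$

**Step 3: correction.** Solve pathwise

$$e_t-\Delta e=f(u+v+e)-f\big(u+w(u,\Theta_k)\big)-r_k,\qquad e(a)=0 .$$

By (13) and (16), $y=u+v+e$ solves (4), and $y(a)=\xi$. By (3), (15) and (17),

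$$\|e(t)\|_\infty\le C\int_a^t\|e(r)\|_\infty\,dr+C\eta+C_\eta k^{-3/5},$$

where $C$ does not depend on $\eta$. Choose $\eta$ small and then $k$ large, so that (14) holds and $\|e\|_\infty\le\varepsilon/2$. Then $|y|\le R$, and $y(b)=u(b)+e(b)$ satisfies the required inequalities.

For these fixed $\eta$ and $k$, the process $Z$ is bounded, and $v$ is bounded in $C(I;X)$. The function $u+e$ solves a heat equation with initial value $\xi$ and a bounded source, so it too is bounded in $C(I;X)$. These bounds are independent of $\omega$ and $\xi$. ∎

We now determine which averages can be produced. The convex envelope of a continuous function $F$ is

$$\check F(s)=\inf\int F(s+r)\,d\mu(r),$$

where $\mu$ ranges over finitely supported probability measures of mean zero. If $F$ has no affine minorant, then $\check F\equiv-\infty$. Otherwise $\check F$ is the largest convex minorant of $F$.

**Lemma 9.** *Let $E$ be a compact interval, possibly a point, and let $O\supset E$ be open. Let $\Psi$ be continuous with $\Psi>\check F$ on $E$. Then there is a profile $w$, supported in $O\times\mathbb T$, with $F^w<\Psi$ on $E$.*

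*Proof.* For each $s_0\in E$ there is a measure $\mu$ as above such that $\int F(s+r)\,d\mu(r)<\Psi(s)$ for all $s\in E$ near $s_0$. Combine finitely many of these measures, together with $\delta_0$, by a smooth partition of unity. This gives mean-zero probability measures

$$\mu_s=\sum_{i=1}^m\nu_i(s)\,\delta_{r_i}$$

with fixed atoms $r_i$ and smooth weights $\nu_i$. They satisfy the strict inequality for all $s\in E$, and $\mu_s=\delta_0$ outside a compact subset of $O$.

Put $P_i=\nu_1+\dots+\nu_i$ and $P_0=0$. Let $\rho$ be a mollifier on $\mathbb T$ supported in $[-\eta,\eta]$, and define

$$w(s,\theta)=\sum_{i=1}^m r_i\int_{P_{i-1}(s)}^{P_i(s)}\rho(\theta-\theta')\,d\theta' .$$

This is a profile supported in $O\times\mathbb T$, and $|w|\le\max_i|r_i|$. Outside a set of $\theta$ of measure at most $2m\eta$, the function $w(s,\cdot)$ agrees with a step function whose law is $\mu_s$. Thus $F^w(s)\to\int F(s+r)\,d\mu_s(r)$ uniformly on $E$ as $\eta\to0$. ∎

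Applying Lemma 9 to $F=-\underline f$ gives the following.

**Corollary 10.** *Suppose $\underline f$ has no affine majorant. For $E,O$ as above and any constant $\Lambda$, there is a profile supported in $O\times\mathbb T$ with $\underline f^{\,w}\ge\Lambda$ on $E$.*

## 5. Proof of Theorem 3(a)

We first push the solution below a small positive level, and then lift its negative part towards zero. The first stage uses a travelling supersolution.

**Lemma 11.** *Let $F$ be continuous, with $F(0)=0$ and no KO minorant, and let $M>0$. There are $\sigma_0\in(0,1]$ and a continuous function $\Psi>\check F$ on $(-\infty,M+2]$ with the following property. For every $\sigma\in(0,\sigma_0]$ there is $\beta\in C^2([0,\sigma]\times\overline D)$ such that*

$$\beta\le M+2,\qquad\beta(0)\ge M,\qquad\beta(\sigma)\le0,\qquad\beta|_{\partial D}\ge0,$$

$$\beta_t-\Delta\beta\ge\Psi(\beta)\quad\text{on }[0,\sigma]\times(D\setminus D_0).$$

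*Proof.* For $v\ge0$ put $\psi(v)=\max\{v,\check F(-v)\}$. This function is continuous, convex and nondecreasing, and $\psi(0)=0$. We claim that

$$\int^\infty\frac{dv}{\sqrt{v\psi(v)}}=\infty.\tag{18}$$

The ratio $\psi(v)/v$ is nondecreasing. If it is bounded, (18) is clear. Otherwise $\check F$ is finite and $\psi(v)=\check F(-v)$ for large $v$. Then (18) holds because $\check F$ is not a KO function.

With $s^-=\max\{-s,0\}$, define

$$\sigma_0^{-1}=1+\max_{[0,M+2]}|F|,\qquad \Psi(s)=\sigma_0^{-1}+\psi(s^-).$$

Then $\Psi>\check F$ on $(-\infty,M+2]$.

Let $P(v)=\int_0^v\psi$. For $\Lambda>0$, solve

$$V'=\Lambda\big(V+\sqrt{P(V)}\big),\qquad V(0)=M+2 .$$

We have $v+\sqrt{P(v)}\le2\sqrt{v\psi(v)}$, which is $O(v)$ near zero. Together with (18), this shows that $V$ is positive and defined on all of $\mathbb R$. It is increasing and of class $C^2$, and

$$V(-1)\le(M+2)e^{-\Lambda},\qquad V''=\Lambda\Big(1+\frac{\psi(V)}{2\sqrt{P(V)}}\Big)V'\ge\Lambda V'+\frac{\Lambda^2}2\psi(V).\tag{19}$$

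By [FI, Lemma 1.1], there is $\varphi\in C^2(\overline D)$ with $0\le\varphi\le1$, $\varphi=0$ on $\partial D$, and $|\nabla\varphi|^2\ge\gamma>0$ on $\overline D\setminus D_0$. Choose $\Lambda$ so large that

$$e^\Lambda\ge M+2,\qquad\gamma\Lambda\ge2/\sigma+\|\Delta\varphi\|_\infty,\qquad\gamma\Lambda^2\ge2.$$

Set

$$\beta(t,x)=M+1+\frac t\sigma-V\Big(\varphi(x)-2+\frac{2t}\sigma\Big).$$

Clearly $\beta\le M+2$. Also $\beta(0)\ge M+1-V(-1)\ge M$, and $\beta(\sigma)=V(0)-V(\varphi)\le0$. On $\partial D$, the function $\beta$ is concave in $t$, positive at $t=0$ and zero at $t=\sigma$. It is therefore nonnegative there.

Finally, outside $D_0$, (19) and the inequality $\beta^-\le V$ give

$$\beta_t-\Delta\beta=\frac1\sigma+|\nabla\varphi|^2V''+\Big(\Delta\varphi-\frac2\sigma\Big)V'\ge\frac1\sigma+\psi(V)\ge\Psi(\beta).\qquad∎$$

For the rest of this section, assume the hypotheses of Theorem 3(a). Let $L_1$ be a Lipschitz constant of $f$ on $[-1,1]$, and let $\sigma_0(M)$ be given by Lemma 11 for $F=\overline f$.

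**Proposition 12.** *Let $M>0$, $\delta\in(0,1]$, $0<\sigma\le\sigma_0(M)$ and $[a,a+2\sigma]\subset[0,T]$. There is a constant $K$ such that every $\mathcal F_a$-measurable $\xi$ with $\|\xi\|_X\le M$ is the initial value of a regular trajectory satisfying*

$$\|y\|_{C([a,a+2\sigma];X)}+\|h\|_\infty\le K,\qquad\|y(a+2\sigma)\|_\infty\le\delta\qquad\text{a.s.}$$

*Proof.* Put $\varepsilon=\delta/(1+e^{L_1})$.

**Pushing down.** Take $\Psi$ and $\beta$ from Lemma 11, with $\beta$ translated to $[a,a+\sigma]$. Choose $M_1\ge M$ with $\beta\ge-M_1$. Choose $\kappa\ge0$ such that $\beta_t-\Delta\beta\ge\Psi(\beta)-\kappa\chi$ throughout $D$.

Lemma 9 gives a profile $w_1$, supported in $\{s>-M_1-1\}$, with

$$\overline f^{\,w_1}\le\Psi\quad\text{on }[-M_1,M+2].$$

Corollary 10 gives a profile $w_2$, supported in $\{s<-M_1-1\}$, with

$$\underline f^{\,w_2}(-M_1-2)\ge\kappa.$$

The two supports are disjoint. Hence Proposition 8 applies with $w=w_1+w_2$, $h=-\kappa$, the upper barrier $\beta$, and the lower barrier $\alpha\equiv-M_1-2$. We obtain a trajectory with a deterministic bound in $X$ such that

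$$-M_1-3\le y(a+\sigma)\le\varepsilon .$$

**Lifting up.** On $[a+\sigma,a+2\sigma]$, take $h=0$. Let $\alpha(t)$ increase affinely from $-M_1-3$ to $-\varepsilon$, and let $\beta(t)=\varepsilon e^{L_1(t-a-\sigma)}$.

Corollary 10 gives a profile $w$, supported in $\{s<0\}$, with $\underline f^{\,w}\ge\alpha'$ on $[-M_1-3,-\varepsilon]$. Since $0<\beta\le1$, we also have

$$\overline f^{\,w}(\beta)=\overline f(\beta)\le L_1\beta=\beta'.$$

Proposition 8 continues the trajectory, again with a deterministic bound in $X$, and gives

$$-\delta\le-2\varepsilon\le y(a+2\sigma)\le(1+e^{L_1})\varepsilon=\delta.\qquad∎$$

**Proof of Theorem 3(a).** We verify (P). Given $a,\tau,M$, choose $\sigma\le\min\{\sigma_0(M),\tau/4,1/4\}$ so small that $\lambda=1/\sigma\ge L_1$. Then $|f(z)|\le|z|_\lambda$ for $|z|\le1$.

Let $\delta\le e^{-L_1}$, and let $\xi'\in X$ satisfy $\|\xi'\|_\infty\le\delta$. The free evolution from $\xi'$ exists for a time $3\sigma$ and satisfies $|y|\le e^{L_1}\|\xi'\|_\infty\le1$. By (2), its norm in $X$ is at most $C_1\|\xi'\|_X$ throughout, and at most $C_2\delta$ once a time $\sigma$ has elapsed. The constants $C_1,C_2$ do not depend on $\delta$. Fix $\delta$ so that also $C_2\delta\le e^{-C_*\lambda}$.

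Now let $\xi$ be $\mathcal F_a$-measurable with $\|\xi\|_X\le M$.

- On the event $\{\|\xi\|_\infty\le\delta\}$, use the free evolution on $[a,a+3\sigma]$.
- On its complement, use Proposition 12 on $[a,a+2\sigma]$, followed by the free evolution for a time $\sigma$. On this event, any deterministic bound $K'$ is at most $(K'/\delta)\|\xi\|_X$.

In both cases the state and the drift control are bounded by a fixed multiple of $\|\xi\|_X$, and $\|y(a+3\sigma)\|_X\le e^{-C_*\lambda}$.

Finally apply Proposition 6, with $R=1$, on $[a+3\sigma,a+4\sigma]$. This proves (P) with $b=a+4\sigma$. Lemma 4 concludes the proof. ∎

## 6. Proof of Theorem 3(b)

Every KO function $\Phi$ satisfies

$$\Phi(-s)/s\to+\infty\qquad(s\to+\infty).\tag{20}$$

Indeed, the limit exists by convexity, and a finite limit would make the defining integral diverge.

Let $\Phi\le\underline f$ be a KO function, and put $\psi(s)=\Phi(-s)$. Choose $s_0>0$ such that $\psi$ is nondecreasing and $\psi(s)\ge s$ on $[s_0,\infty)$. Fix a ball $B=B(x_0,r_0)$ with $\overline B\subset D\setminus\overline{D_0}$.

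**A barrier.** Put $P(s)=\int_{s_0}^s\psi$. For $s\ge2s_0$ we have $P(s)\ge\frac s2\psi(\frac s2)$, so $\int^\infty P^{-1/2}<\infty$. For small $r>0$, define $V(r)\ge2s_0$ by

$$\int_{V(r)}^\infty\frac{ds}{\sqrt{2P(s)}}=r .$$

Then $V(0+)=\infty$, $V''=\psi(V)$ and $|V'|=\sqrt{2P(V)}\le2\psi(V)$. For small $\eta>0$, the function $U(x)=V\big(\eta(r_0^2-|x-x_0|^2)\big)$ tends to $+\infty$ at $\partial B$ and satisfies

$$\Delta U\le(4\eta^2r_0^2+4N\eta)\,\psi(U)\le\psi(U)\quad\text{in }B.$$

**The mean of a controlled solution.** Let $y_0\in C_c^\infty(D)$ equal a constant $\Lambda>0$ near $\overline B$. Suppose that $y$ is a solution of (1) with $y(T)=0$. For a spatial mollifier $\rho\ge0$ with sufficiently small support, set

$$u(t,x)=-\mathbb E\,(\rho*y(t))(x),\qquad x\in\overline B .$$

This function is bounded, smooth in $x$, and absolutely continuous in $t$. The drift control does not act near $\overline B$, and the stochastic integral has mean zero. Jensen's inequality therefore gives

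$$u_t-\Delta u=-\mathbb E\,\rho*f(y)\le-\psi(u),\qquad u(0)=-\Lambda,\qquad u(T)=0 .$$

The function $(u-U)^+$ vanishes at $t=0$ and is supported in a fixed compact subset of $B$. Where it is positive, $\psi(u)\ge\psi(U)$. Testing the inequality for $u-U$ against $(u-U)^+$ shows that $u\le U$. Hence $u\le K_0$ on the closure of $B'=B(x_0,r_0/2)$, where $K_0$ is independent of $\Lambda$ and of the controls.

Let $\phi>0$ be the first Dirichlet eigenfunction of $B'$, with eigenvalue $\mu$ and $\int_{B'}\phi=1$. By convexity, $\psi(s)\ge-c_1s-c_2$ on $\mathbb R$ for some real $c_1,c_2$. Put $j(t)=\int_{B'}u(t)\phi$. We have $-\partial_\nu\phi\ge0$ and $\int_{\partial B'}(-\partial_\nu\phi)=\mu$, so Green's formula gives

$$j'\le(c_1-\mu)j+c_2+\mu K_0 .$$

Thus $0=j(T)\le-\Lambda e^{(c_1-\mu)T}+C$, with $C$ independent of $\Lambda$. This is impossible for large $\Lambda$. ∎

## 7. Proof of Theorem 1 and the examples

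We first show that having a KO minorant is unaffected by perturbations of linear growth. Let $\Phi$ be a KO function. There are $C_1,C_2>0$ such that

$$\Phi(s)-L(1+|s|)\ge\tfrac12\Phi(s)-C_1s-C_2\qquad(s\in\mathbb R).$$

For $s\ge0$ this follows from an affine minorant of $\Phi$. For $s<0$ it follows from (20), after increasing $C_2$. The right side is again a KO function. Consequently, if one of $f_0,\underline f,\overline f$ has a KO minorant, then all three do.

The substitution $(y,h,H)\mapsto(-y,-h,-H)$ preserves (L) and global null controllability. It replaces $f_0(s)$ by $-f_0(-s)$.

**Necessity.** Suppose that $f_0(s)$ or $-f_0(-s)$ has a KO minorant. After the substitution if necessary, $\underline f$ has one, and Theorem 3(b) applies.

**Sufficiency.** Suppose that neither has a KO minorant. If $f_0$ has linear growth, then (L) gives $|f(s)|\le C|s|$, and Theorem 2 applies.

Otherwise, after the substitution if necessary,

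$$\limsup_{|s|\to\infty}f_0(s)/|s|=+\infty.$$

The same holds for $\underline f$, which therefore has no affine majorant. Since $\overline f$ has no KO minorant, Theorem 3(a) applies. ∎

**The examples.** A function $F$ with a KO minorant has an affine minorant and, by (20), satisfies $F(-s)/s\to+\infty$ as $s\to+\infty$. These two properties cannot both hold if $F$ is odd, if $F$ is a polynomial of odd degree, or if $sF(s)\ge0$. Each of these classes is invariant under $F(s)\mapsto-F(-s)$.

If $F=O(|s|\log^2|s|)$, a KO minorant is excluded because $\int^\infty ds/(s\log s)=\infty$. For $r>2$, the function $|s|\log^r(2+|s|)$ is itself a KO function.

Finally, if $f_0$ is a polynomial of even degree at least two, then $f_0(s)$ or $-f_0(-s)$ has a KO minorant of the form $cs^2-C$ with $c>0$.
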